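\documentclass[reqno,12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark*}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}

\begin{document}

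\title{A transcendence measure for logarithms\\ of values of $E$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a strict $E$-function with rational coefficients, and $\xi$ a rational number such that $f(\xi)>0$ and $\ln f(\xi)$ is irrational. Fischler and Rivoal have shown that $|\ln f(\xi)-a/b|\ge \exp(-cb^d)$ for some $c,d>0$. We prove that $d$ can be any positive number, and even that $b^d$ can be replaced with $\exp((\ln b)^{1-\delta})$ for some $\delta>0$. No rationality assumption is needed, and the first assertion holds for all $E$-functions in Siegel's sense. Moreover $a/b$ may be replaced with an algebraic number of bounded degree, and $f(\xi)$ with any non-zero number algebraic over the ring of values of $E$-functions. The proof uses Pad\'e-type approximants in two variables, one for $f$ and one for the exponential function. The role of Shidlovskii's lemma is played by an interpolation estimate, which we deduce from Nadel's vanishing theorem and differential Galois theory.
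\end{abstract}

\section{Introduction}

This paper deals with the approximation, by rational or algebraic numbers, of logarithms of values of $E$-functions. We regard $\Qbar$ as a subfield of $\C$. Following Siegel, an {\em $E$-function} is a series $f(z)=\sum_{n\ge0} a_nz^n/n!$ with algebraic coefficients that has the following properties.

\smallskip

$(i)$ The derivatives of $f$ span a finite-dimensional vector space over $\Qbar(z)$.

\smallskip

$(ii)$ For any $\eps>0$ and $n$ large enough, the conjugates of $a_n$ have modulus at most $n!^\eps$.

\smallskip

$(iii)$ For any $\eps>0$ and $n$ large enough, $a_0,\ldots,a_n$ have a common denominator at most $n!^\eps$.

\smallskip

\noindent It is {\em strict} if $n!^\eps$ can be replaced with $C^{n+1}$, for some constant $C$, in $(ii)$ and $(iii)$. We write $h(\beta)$ for the absolute logarithmic Weil height of $\beta\in\Qbar$ and $H(\beta)=e^{h(\beta)}$, so that $H(a/b)=\max(|a|,|b|)$ for coprime integers $a,b$.

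\medskip

Fischler and Rivoal \cite{FR} have proved that, unless $f(z)=e^{\beta z}$ with $\beta\in\Qbar$, the number $\log f(\xi)$ is transcendental for all $\xi\in\Qbar$ outside a finite set. They have also obtained the following measure \cite[Theorem~2]{FR}. If $f\in\Q[[z]]$ is strict, $\xi\in\Q^*$, $f(\xi)>0$ and $\ln f(\xi)\notin\Q$, then there are $c,d>0$, depending on $f$ and $\xi$, such that
\begin{equation}\label{eq:FR}
\Big|\ln f(\xi)-\frac ab\Big|\ge \exp(-cb^d)\qquad\text{for all }(a,b)\in\Z\times\N^*.
\end{equation}
We know of no later improvement of \eqref{eq:FR}. Our main result replaces $b^d$ with a function that grows more slowly than every power of $b$, in a much more general setting.

\begin{theo}\label{theo:1}
Let $\theta\in\C$. Assume that $e^\theta$ is a root of a non-zero polynomial whose coefficients are values of $E$-functions at algebraic points.

$(i)$ For any $\eps>0$ and $D\ge1$, all but finitely many $\beta\in\Qbar$ of degree at most $D$ satisfy
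$$
|\theta-\beta|\ge \exp\big(-H(\beta)^\eps\big).
$$

$(ii)$ If these $E$-functions are strict, there exists $\delta\in(0,1)$, depending only on $\theta$, such that for any $D\ge1$, all but finitely many $\beta\in\Qbar$ of degree at most $D$ satisfy
$$
|\theta-\beta|\ge \exp\Big(-\exp\big((\ln H(\beta))^{1-\delta}\big)\Big).
$$
\end{theo}

A fraction $a/b$ at distance at most $1$ from $\theta$ has height $O(b)$. Hence the case $e^\theta=f(\xi)$ and $D=1$ gives the following refinement of \eqref{eq:FR}.

\begin{coro}\label{coro:1}
Let $f$ be an $E$-function, and $\xi\in\Qbar$ be such that $f(\xi)\ne0$. Let $\theta\notin\Q$ be a logarithm of $f(\xi)$. For any $\eps>0$ there exists $c>0$ such that $|\theta-a/b|\ge\exp(-cb^\eps)$ for all $(a,b)\in\Z\times\N^*$. If $f$ is strict, there exist $c>0$ and $\delta\in(0,1)$ such that
$$
\Big|\theta-\frac ab\Big|\ge\exp\Big(-c\exp\big((\ln b)^{1-\delta}\big)\Big)\qquad\text{for all }(a,b)\in\Z\times\N^*.
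$$
\end{coro}

This seems to be new already for $\ln J_0(1)$, where $J_0$ is Bessel's function, and for $\ln(1+e)$. The latter number falls within the scope of the effective versions of the Lindemann--Weierstrass theorem \cite{sert,roy}, but these also lead to a fixed power of $b$ in the exponential. The general measures for values of $E$-functions of \cite{FRliou,FRroth,AF} concern fixed functions, whereas here one has to deal with $e^{az/b}$ uniformly in $a/b$.

Theorem~\ref{theo:1} also covers rational linear combinations of logarithms of values of $E$-functions, such as $\ln(\tan 1)$. It can be used as a transcendence criterion, too. For instance, let $t_1=2$, $t_{k+1}=2^{t_k}$ and $\theta=\sum_{k\ge1}1/t_k$. The partial sums violate the inequality in $(i)$, so $e^\theta$ is transcendental over the field generated by all values of $E$-functions at algebraic points.

If $P\in\Z[X]\setminus\{0\}$ has degree at most $D$ and coefficients at most $H$ in absolute value, its roots $\beta_i$ satisfy $H(\beta_i)\le(D+1)H$ and $|P(\theta)|\ge\prod_i|\theta-\beta_i|$. We thus obtain a transcendence measure.

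\begin{coro}\label{coro:2}
Let $\theta$ be a transcendental number as in Theorem~\ref{theo:1}, and let $\eps>0$ and $D\ge1$. There exists $c>0$ such that $|P(\theta)|\ge\exp(-cH^\eps)$ for any $P$ and $H$ as above. In the strict case, $H^\eps$ can be replaced with $\exp((\ln H)^{1-\delta})$.
\end{coro}

It is expected in \cite{FR} that $\ln f(\xi)$ is not a Liouville number. We do not prove this, and \S\ref{ssec:param} explains where our method stops. When $f(\xi)$ is algebraic, the expected statement goes back to Mahler \cite{mahler}, and the irrationality exponent of the logarithm of a positive rational number other than $1$ has recently been shown to be $2$ in \cite{LJZ}, by the method of \cite{openai}. These proofs use the addition law of the exponential function, which has no analogue for a general $f$.

\medskip

Let us describe the idea of the proof for $\xi=1$ and $\beta=a/b$. In \cite{FR} the Siegel--Shidlovskii method is applied to $f(z)$ and $e^{\beta z}$. Every derivative of $e^{\beta z}$ brings a denominator $b$. Vanishing to order $T$ therefore costs a power of $b^T$, against a gain of about $T!$, and this forces $T$ to exceed a fixed power of $b$. We use instead $f$ and the exponential function in {\em two independent variables} $x$ and $y$. The linear system to be solved no longer involves $\beta$. This number appears only when polynomials of degree $O(n)$ are evaluated at $(1,\beta)$, at a cost $b^{O(n)}$, while the order of vanishing is $T=Sn$ with $S$ as large as we wish.

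The difficulty is to get a non-zero number from this construction. We prove an interpolation estimate, which provides one approximant with a small order of vanishing at $(1,\beta)$ but gives no control of its coefficients. A rank argument then yields such an approximant with small height.

Several ingredients come from earlier work. Auxiliary variables governed by the adjoint differential system are the basis of the graded Pad\'e approximations of Chudnovsky \cite{chud}, developed by Zudilin \cite{zudilin} and by Fischler and Rivoal \cite{FRroth}. Interpolation estimates were introduced in transcendence theory by Masser \cite{masser}. They are derived from positivity of line bundles in \cite{FN}, and in \cite{openai,LJZ}, from which we borrow the idea of using such an estimate in place of a zero estimate. Our Lemma~\ref{lem:sep} is close in spirit to \cite{CP}. As in \cite{AF}, we keep the functional relations in the linear system rather than eliminating them.

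\medskip

The paper is organized as follows. Section~\ref{sec:2} is devoted to the interpolation estimate, and Section~\ref{sec:3} to the proof of Theorem~\ref{theo:1}.

\section{An interpolation estimate in two variables}\label{sec:2}

We state the estimate in \S\ref{ssec:statement}. The tools we need are gathered in \S\S\ref{ssec:galois} and \ref{ssec:lemmas}, and the proof is given in \S\ref{ssec:proof}.

\subsection{Statement of the estimate}\label{ssec:statement}

We fix a number field $\K$, a vector $F={}^t(F_1,\ldots,F_m)$ of $E$-functions in $\K[[z]]$, and a matrix $A\in M_m(\K[z,1/z])$ with zero trace such that $F'=AF$. We also fix an integer $d<m$ such that the polynomial
$$
\Omega(Y):=\sum_{j=0}^d F_{j+1}(1)Y^j
$$
is not zero. In this section, the constants implied by $O$ depend only on these data.

Let $\Phi_0(z)$ be the matrix solution of $\Phi_0'=-\Phi_0A$ with $\Phi_0(1)={\rm Id}$. Then $\det\Phi_0=1$ and $\Phi_0(z)F(z)=F(1)$. The elements of $\C(z,\Phi_0)$ are meromorphic on the universal cover of $\C^*$. Hence those which are algebraic over $\C(z)$ lie in $\C(z^{1/q})$, for some integer $q\ge1$. We put $z=x^q$ and $\Phi(x)=\Phi_0(x^q)$. The differential Galois group $G$ of $\Phi$ over $\C(x)$ is then {\em connected}. We view $\Phi$ as a holomorphic function on the disc $\mathcal D=\{|x-1|<1\}$. It satisfies
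\begin{equation}\label{eq:Phi}
\Phi(x)F(x^q)=F(1),\qquad \Phi'=\Phi B\quad\text{with}\quad B(x)=-qx^{q-1}A(x^q).
\end{equation}

Let $\X=(X_0,Z,Y)$, where $Z=(Z_{i,j})$ is an $m\times m$ matrix of indeterminates. We put
$$
\cR=\C[x,y,\X],\qquad \widehat\cR=\C[[x,y]][\X],\qquad \fm=(x,y).
$$
A {\em form} is an element of $\cR$ which is homogeneous in $\X$. Its {\em weight} is its degree in $\X$, and its {\em degree} is its total degree in $(x,y)$. Both rings are graded by the weight.

Let $I\subset\cR$ be the ideal generated by the forms $P(x,X_0,Z)$ such that $P(x,1,\Phi(x))=0$. The entries of $\Phi$ lie in $\K[[x-1]]$, so $I$ is generated by finitely many such forms $I_1,\ldots,I_\mu$ whose coefficients are integers of $\K$. We let
$$
\Lambda=\sum_{j=0}^d\Big(\sum_{i=1}^m Z_{j+1,i}F_i(x^q)\Big)e^{-jy}\,Y^jX_0^{d-j}\ \in\widehat\cR ,
$$
which has weight $d+1$. For $T\ge1$, we denote by $\cI_T$ the ideal of $\widehat\cR$ generated by $I$, $\Lambda$ and $\fm^T$.

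Finally, for $\beta\in\C$ and a form $P$, we put
$$
P_\beta(x,y)=P\big(x,y,1,\Phi(x),e^{y-\beta}\big),
$$
and we let $v_\beta(P)$ be the order of vanishing of $P_\beta$ at $(1,\beta)$. This notation also makes sense when the coefficients of the monomials in $\X$ are entire functions of $(x,y)$. In particular \eqref{eq:Phi} shows that $\Lambda_\beta$ is constant:
\begin{equation}\label{eq:Lambda}
\Lambda_\beta=\Omega(e^{-\beta}).
\end{equation}

\begin{prop}\label{prop:interp}
There exists an integer $c_1\ge2$ with the following property. Let $S\ge c_1$ and $n\ge S^{c_1}$ be integers, and let $\beta\in\Qbar$ satisfy $h(\beta)\ge c_1\ln S$. Then there is a form $P\in\cI_{Sn}$, of degree at most $n$ and weight at most $S^{c_1}$, such that $v_\beta(P)\le n$.
\end{prop}

\subsection{Facts from differential Galois theory}\label{ssec:galois}

We refer to \cite[Chapter~1]{vdPS} for the theory. We regard $G$ as a closed subgroup of ${\rm SL}_m(\C)$. For $g\in G$, let $\sigma_g$ be the automorphism of $\mathcal F=\C(x,\Phi)$ over $\C(x)$ that maps $\Phi$ to $g\Phi$.

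Since $G$ is connected, $\C(x)$ is algebraically closed in $\mathcal F$. Hence $L\otimes_{\C(x)}\C(x)[\Phi]$ is a domain for any field $L\supset\C(x)$. If $L$ is a finite extension of $\C(x)$, made of meromorphic functions on a disc contained in $\mathcal D$, then $L$ and $\mathcal F$ are linearly disjoint over $\C(x)$, and $G$ is also the Galois group of $L(\Phi)$ over $L$.

The torsor theorem \cite[Theorem~1.28]{vdPS} asserts that sending $p(\Phi)$ to the function $g\mapsto p(g\Phi)$ induces an isomorphism
\begin{equation}\label{eq:torsor}
\mathcal F\otimes_{\C(x)}\C(x)[\Phi]\longrightarrow\mathcal F\otimes_\C\C[G].
\end{equation}
As $\Phi$ is invertible, it identifies the polynomials of degree at most $N$ on both sides. We shall use two consequences.

\medskip

{\em Trivialization.} Let $E_N$ be the space of polynomial functions of degree at most $N$ on $G\times\C$, and let $M(N)=\dim E_N$. For $N$ large, $M(N)$ is a non-constant polynomial in $N$. To a form $P$ of weight $N$ we attach the holomorphic map $\widetilde P:\mathcal D\times\C\to E_N$ given by
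$$
\widetilde P(x,y)(g,\gamma)=P\big(x,y,1,g\Phi(x),\gamma e^y\big).
$$
The part $(\cR/I)_N$ of weight $N$ is obtained by extension of scalars from a finitely generated torsion-free $\C[x]$-module, so it is free over $\C[x,y]$. By \eqref{eq:torsor} its rank is $M(N)$, and the following holds.

\begin{itemize}
\item[(T)] Let $b=(x_*,y_*)$ with $x_*\in\mathcal D$ outside a fixed countable set, and let $\cO_b^{\rm an}$ be the ring of germs of holomorphic functions at $b$. For every $N$, the map $P\mapsto\widetilde P$ induces an isomorphism from $(\cR/I)_N\otimes\cO^{\rm an}_b$ onto $E_N\otimes\cO^{\rm an}_b$.
\end{itemize}

\noindent These isomorphisms respect products, and multiplication by $X_0$ corresponds to the inclusion $E_N\subset E_{N+1}$.

Fix $a_0\in\N$ such that $x^{a_0}B$ has polynomial entries, and consider the derivations
$$
D_x=x^{a_0}\Big(\frac{\partial}{\partial x}+\sum_{i,j}(ZB)_{i,j}\frac{\partial}{\partial Z_{i,j}}\Big),\qquad D_y=\frac{\partial}{\partial y}+Y\frac{\partial}{\partial Y}.
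$$
They commute, preserve the weight and raise the degree by $O(1)$. Under $P\mapsto\widetilde P$ they become $x^{a_0}\partial/\partial x$ and $\partial/\partial y$. They preserve $I$ and annihilate $\Lambda$, so they map $\cI_T$ into $\cI_{T-1}$.

\medskip

{\em Characters.} Let $\chi_1,\ldots,\chi_s$ be a basis of the group of characters of $G$, which is free since $G$ is connected. By \eqref{eq:torsor}, every character occurs in $\C(x)[\Phi]$. So there is a unit $\psi_i$ of this ring such that $\sigma_g(\psi_i)=\chi_i(g)\psi_i$ for all $g\in G$. The function $\psi_i$ is meromorphic on the universal cover of $\C^*$, and $\psi_i'/\psi_i\in\C(x)$. After multiplying it by a rational function, we may therefore assume that
$$
\psi_i=x^{\alpha_i}e^{\pi_i(x)},
$$
where $\alpha_i\in\C$ and $\pi_i\in\C[x,1/x]$ has no constant term. For $\ba=(a_1,\ldots,a_s)\in\Z^s$ we write $|\ba|=\max|a_i|$ and
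$$
\chi_\ba=\prod_i\chi_i^{a_i},\qquad \alpha_\ba=\sum_ia_i\alpha_i,\qquad \pi_\ba=\sum_ia_i\pi_i .
$$

\subsection{Two lemmas}\label{ssec:lemmas}

In the first lemma, the pair $(x,y)$ is replaced with $k\ge1$ variables $\mathbf t$, and $\X=(X_0,\ldots,X_l)$ with $l\ge1$. Forms, degrees and weights are defined as before. For an ideal $J\subset\C[\mathbf t,\X]$ and $b\in\C^k$, we put $J_b=J\,\cO_b[\X]$, where $\cO_b$ is the local ring of $\C[\mathbf t]$ at $b$. By faithful flatness, whether a form $\Pi$ lies in $J_b$ can be tested over $\cO_b^{\rm an}$. The set of $b$ such that $\Pi\notin J_b$ is Zariski closed, because it is the zero set of the ideal $\{p\in\C[\mathbf t]:p\Pi\in J\}$.

\begin{lem}\label{lem:sep}
Let $n,N\ge1$. Let $J$ be generated by forms of degree at most $n$ and weight at most $N$, and let $\Pi\neq0$ be a form with the same bounds. Assume that $\Pi\in J_b$ for all $b\ne0$ close enough to $0$. Let $\varphi$ be a germ of holomorphic map with values in $\C^k\times\{X_0=1\}$, centered at a point where $\mathbf t\ne0$, and let $v(P)$ denote the order of $P\circ\varphi$. Then, with $\kappa=k+l+1$, the ideal $J_0$ contains a form $P$ of degree at most $\kappa n$ and weight at most $\kappa N$ such that $v(P)\le\kappa\, v(\Pi)$.
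\end{lem}

\begin{proof}
We may assume that $v(P)>\kappa\, v(\Pi)$ for each of the given generators $P$ of $J$, since otherwise we are done. Let $\mathcal Y=\PP^k\times\PP^l$ and $\cL=\cO(n,N)$. Multiplying the generators by all monomials in $\X$ of complementary weight, we obtain sections $P_1,\ldots,P_r$ of $\cL$. Let $\fa\neq0$ be the ideal sheaf they generate. After multiplication by a power of $X_0$, we may also regard $\Pi$ as a section of $\cL$.

Let $\cJ$ be the multiplier ideal of $\fa^\kappa$, and note that $\kappa=\dim\mathcal Y+1$. We use the following results, valid for any ample line bundle $\mathcal A$, where $K_{\mathcal Y}$ is the canonical bundle.
\begin{enumerate}
\item[(1)] We have $\fa^\kappa\subset\cJ\subset\fa$. The first inclusion follows from the definition of $\cJ$, and the second one is Skoda's theorem \cite[Proposition~1.1(i)]{EL}.
\item[(2)] We have $H^1(\mathcal Y,K_{\mathcal Y}\otimes\mathcal A\otimes\cL^\kappa\otimes\cJ)=0$. This is Nadel's vanishing theorem \cite[\S9.4]{laz}.
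\item[(3)] Every global section of $K_{\mathcal Y}\otimes\mathcal A\otimes\cL^\kappa\otimes\cJ$ can be written $\sum H_iP_i$, with global sections $H_i$ of $K_{\mathcal Y}\otimes\mathcal A\otimes\cL^{\kappa-1}$. This is the global division theorem \cite[Proposition~1.1(ii)]{EL}.
\end{enumerate}
We apply them with $\mathcal A=K_{\mathcal Y}^{-1}\otimes\cO(j,0)$ and $j\ge0$.

Consider the image of $\Pi^\kappa$ in $H^0(\mathcal Y,\cL^\kappa\otimes\cO/\cJ)$, and the projection $\Sigma\subset\PP^k$ of its support. By (1) and the assumption on $\Pi$, the set $\Sigma\setminus\{0\}$ is closed. Hence there is a section of $\cL^\kappa\otimes\cO/\cJ$ which is zero above a Zariski neighborhood of $0$ and agrees with $\Pi^\kappa$ above $\PP^k\setminus\{0\}$. By (2) it lifts to a section $P$ of $\cL^\kappa$.

At the center of $\varphi$ we have $P-\Pi^\kappa\in\cJ\subset\fa$. Thus $v(P-\Pi^\kappa)>\kappa\, v(\Pi)$, and $v(P)=\kappa\, v(\Pi)$. Moreover $P$ lies in $\cJ$ above a neighborhood of $0$. So there is a section $p$ of some $\cO(j,0)$, with $p(0)\ne0$, such that $pP$ lies in $\cJ$ everywhere. By (3) we get $pP\in J$, so that $P\in J_0$.
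\end{proof}

We shall use the following property of Wronskians.
\begin{itemize}
\item[(W)] Let $w$ be a holomorphic map from a disc to a vector space of dimension $M$, and let $U$ be the span of its values. At any point outside a discrete set, $w,w',\ldots,w^{(M-1)}$ take values that span $U$. Their germs then generate the module of all germs with values in $U$.
\end{itemize}

\begin{lem}\label{lem:local}
Let $p(x,t)=\sum_{j\ge j_1}p_j(x)t^j$, with $p_{j_1}\ne0$, be a holomorphic map from $\mathcal D'\times\C$ to a vector space $E$ of dimension $M$, where $\mathcal D'$ is a disc. Let $U$ be the span of the values of $p_{j_1}$, and $U'$ the span of the values of $p$. Assume that for each $x$ and each linear form $\lambda$ on $E$, the function $t\mapsto\lambda(p(x,t))$ is zero or has order at most $\ell$ at $t=0$. Then for $x_*$ outside a countable set, the $\cO^{\rm an}_{(x_*,0)}$-module generated by the derivatives of $p$ of order at most $2M$ contains $t^{j_1}U$ and $t^\ell U'$.
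\end{lem}

\begin{proof}
Let $j_1<\cdots<j_r$ be the indices $j$ such that $p_j$ is not a combination of the previous coefficients over the field of meromorphic functions of $x$. We have $r\le M$. Choose $x_*$ such that the vectors $p_{j_i}(x_*)$ are linearly independent and (W) applies to each $p_{j_i}$. Near $(x_*,0)$ we can write
$$
p(x,t)=\sum_{i=1}^r u_i(x,t)\,t^{j_i}p_{j_i}(x),\qquad\text{with } u_i(x,0)=1 .
$$
Therefore $j_r\le\ell$, and $U'$ is contained in the span of the values of the $p_{j_i}$. For $0\le k<r$ we have
$$
\Big(t\frac{\partial}{\partial t}\Big)^kp=\sum_{i=1}^r\big(j_i^k+O(t)\big)\,t^{j_i}p_{j_i}(x).
$$
The Vandermonde matrix $(j_i^k)$ is invertible. Hence each $t^{j_i}p_{j_i}$ lies in the module generated by the derivatives of $p$ of order less than $M$. It remains to differentiate at most $M-1$ times with respect to $x$, and to apply (W).
\end{proof}

Lastly we recall Koll\'ar's effective Nullstellensatz \cite{kollar}. Let $u_0,\ldots,u_k$ be polynomials in $r$ variables, of degree at most $\rho$ with $\rho\ge3$, and assume that $u_0$ vanishes at the common zeros of $u_1,\ldots,u_k$. Then $u_0^\nu=\sum_{i\ge1} w_iu_i$ with $\nu\le\rho^r$ and $\deg(w_iu_i)\le(1+\rho)\rho^r$. Adding fixed equations of $G$ to the $u_i$, we obtain the following.
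\begin{itemize}
\item[(K)] Let $N\ge2$ and $U\subset E_N$. If $u_0$ has degree $N^{O(1)}$ and vanishes at the common zeros of $U$ in $G\times\C$, then $u_0^\nu$ is a sum of products of elements of $U$ by elements of $E_{N'}$, with $\nu,N'\le N^{O(1)}$.
\end{itemize}

\subsection{Proof of Proposition~\ref{prop:interp}}\label{ssec:proof}

We put $N=S^3$ and $M=M(N)$. We assume that $S$ is large, and that $n$ exceeds a large enough fixed power of $N$. We shall find a constant $\eps_0>0$ and a form $P$ such that
\begin{equation}\label{eq:goal}
\deg P=O(n),\quad {\rm weight}(P)\le N^{O(1)},\quad v_\beta(P)=O(n),\quad P\in\cI_{T-2M},
\end{equation}
where $T=\lfloor\eps_0n\sqrt N\rfloor$. Since $\sqrt N=S^{3/2}$, the proposition follows on replacing $n$ with $\lfloor n/C\rfloor$ for a large constant $C$.

\subsubsection{Construction of a first form}\label{sssec:first}

The parts of weight $N$ of the Noetherian ring $\widehat\cR/I\widehat\cR$ are free $\C[[x,y]]$-modules of rank $M(N)$. This ring is a domain. Indeed the substitution $Z=X_0\Phi$ embeds it into $(L\otimes_{\C(x)}\C(x)[\Phi])[X_0,Y]$, where $L$ is the field of fractions of $\C[[x,y]]$.

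The class of $\Lambda$ is not zero. For its coordinates in a basis of $(\cR/I)_{d+1}$ are entire functions, and they do not all vanish, by \eqref{eq:Lambda} and since $\Omega\ne0$. The Artin--Rees lemma therefore provides an integer $c_0$, independent of $N$ and $T$, such that $\Lambda H\in(\fm^T)$ implies $H\in(\fm^{T-c_0})$ in $\widehat\cR/I\widehat\cR$. Hence the part of weight $N$ of $\widehat\cR/\cI_T$ has dimension at most
$$
M(N)\binom{T+1}{2}-M(N-d-1)\binom{T-c_0+1}{2}=O\Big(M\Big(\frac{T^2}{N}+T\Big)\Big).
$$
This is less than $Mn^2/2$ if $\eps_0$ is a small enough constant.

Choose monomials $\phi_1,\ldots,\phi_M$ in $\X$, of weight $N$, that are linearly independent over $\C[x,y]$ modulo $I$. By the above count there are polynomials $p_i\in\C[x,y]$ of degree at most $n$, not all zero, such that
$$
Q:=\sum_{i=1}^Mp_i(x,y)\phi_i\ \in\cI_T .
$$
Let $\Delta$ be the greatest common divisor of the $p_i$. We also write $Q=\sum_{j,k}Q_{j,k}\,y^jY^k$, with $Q_{j,k}\in\C[x,X_0,Z]$. By the choice of the $\phi_i$,
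\begin{equation}\label{eq:nonzero}
Q_{j,k}\ne0\quad\Longrightarrow\quad Q_{j,k}(x,1,g\Phi(x))\not\equiv0\quad\text{for every }g\in G .
\end{equation}

Let $J$ be the ideal of $\cR$ generated by $I_1,\ldots,I_\mu$ and the forms $D_x^iD_y^jQ$ with $i+j\le2M$. These generators have degree $O(n)$ and weight at most $N$, and
\begin{equation}\label{eq:J0}
J_0\subset\cI_{T-2M}.
\end{equation}
We are going to apply Lemma~\ref{lem:sep} to $J$. For this we need a form $\Pi$ such that every irreducible curve $\Gamma\subset\C^2$ through the origin contains a point $b$ with $\Pi\in J_b$. We examine these curves in turn.

\subsubsection{The line $x=0$}\label{sssec:line}

For each $k$, choose a basis of the module generated by the forms $Q_{j,k}Y^k$, $j\ge0$, over the discrete valuation ring $\C[x]_{(x)}$. Let $w_1,\ldots,w_r$ be the union of these bases, and let $k_i$ be the degree of $w_i$ in $Y$. Then $r\le M$, and
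$$
Q=\sum_{i=1}^r\lambda_i(x,y)\,w_i\qquad\text{with }\lambda_i\in\C[x]_{(x)}[y].
$$
For each $k$ the polynomials $\lambda_i(0,y)$ with $k_i=k$ are linearly independent, because the $Q_{j,k}Y^k$ generate the same module as the corresponding $w_i$. Hence the functions $\lambda_i(0,y)e^{k_iy}$ are linearly independent. Choose $y_*$ at which their Wronskian is not zero, and let $b=(0,y_*)$. Since
$$
D_y^jQ=\sum_{i=1}^r\Big(\Big(\frac{\partial}{\partial y}+k_i\Big)^j\lambda_i\Big)w_i,
$$
each $w_i$ is a combination of $Q,\ldots,D_y^{r-1}Q$ with coefficients in $\cO_b$. The same is then true of each $Q_{j,k}Y^k$.

Fix a non-zero form $Q'=Q_{j,k}Y^k$. Let $J'$ be the ideal of $\C[x,\X]$ generated by $I_1,\ldots,I_\mu$ and the $D_x^iQ'$ with $i<M$. Leibniz' formula gives $J'\subset J_b$, and therefore $J'_0\subset J_b$.

By \eqref{eq:nonzero}, the values of $x\mapsto\widetilde{Q'}(x,0)$ have no common zero in $G\times\C^*$. We apply (W), then (K) with $u_0=\gamma$, and then (T). This gives $\nu\le N^{O(1)}$ such that $(X_0Y)^\nu\in J'_{x_*}$ for some $x_*\in\mathcal D$, and hence for all $x_*\in\C$ outside a finite set. We can thus apply Lemma~\ref{lem:sep} to $J'$, with the single variable $x$ and $v=v_\beta$. It yields a form $\Pi_0$ such that
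\begin{equation}\label{eq:Pi0}
\Pi_0\in J_b,\qquad \deg\Pi_0=O(n),\qquad {\rm weight}(\Pi_0)\le N^{O(1)},\qquad v_\beta(\Pi_0)=0 .
\end{equation}

\subsubsection{The other curves through the origin}\label{sssec:curves}

Let $\Gamma$ be an irreducible curve through the origin, other than the line $x=0$. It contains the graph of an algebraic function $\eta$, holomorphic on a disc $\mathcal D'\subset\mathcal D$. We put $L=\C(x,\eta)$ and $t=y-\eta(x)$, and we write
$$
(Q/\Delta)(x,\eta,1,\Phi,Y)=\sum_{k=0}^N\omega_kY^k\qquad\text{with }\omega_k\in L[\Phi].
$$
The polynomials $p_i/\Delta$ do not all vanish on $\Gamma$, and the $\phi_i(1,\Phi,Y)$ are linearly independent over $L$. So the $\omega_k$ are not all zero. Let $U\subset E_N$ be the span of the functions
$$
(g,\gamma)\longmapsto\sum_{k=0}^N\sigma_g(\omega_k)(x)\,\gamma^ke^{k\eta(x)},\qquad x\in\mathcal D'.
$$
Let $U'$ be the span of the values of $\widetilde Q$. By \eqref{eq:nonzero}, $U'$ has no common zero in $G\times\C^*$.

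We apply Lemma~\ref{lem:local} to $\widetilde Q(x,\eta(x)+t)$. Here $j_1$ is the multiplicity of $\Gamma$ in $\Delta$. We may take $\ell=(n+1)(N+1)$, because a non-zero function $\sum_{k=0}^Nq_k(t)e^{kt}$ with $\deg q_k\le n$ satisfies a differential equation of order $\ell$ with constant coefficients. We obtain a point $b\in\Gamma$, at which (T) holds, such that the $\cO_b^{\rm an}$-module $\mathcal M$ generated by the images of the $D_x^iD_y^jQ$, $i+j\le2M$, contains $\Delta U$ and $t^\ell U'$.

Call a germ at $b$ {\em admissible} if it is a sum of products of elements of $\mathcal M$ by elements of $E_{N'}$, with $N'\le N^{O(1)}$. All bounds of this type will be uniform in $\Gamma$. By (T), if $\Pi$ is a form of weight $N^{O(1)}$ and $\widetilde\Pi$ is admissible, then $X_0^{\nu}\Pi\in J_b$ for some $\nu\le N^{O(1)}$.

If $U$ has no common zero in $G\times\C^*$, then by (K) the germ $\Delta\gamma^\nu$ is admissible for some $\nu\le N^{O(1)}$. Increasing $\nu$, we get
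\begin{equation}\label{eq:ordinary}
\Delta\,(X_0Y)^\nu\in J_b .
\end{equation}
In the opposite case we call $\Gamma$ {\em exceptional}. Such curves are described by the next lemma, whose proof follows a classical argument of Kolchin \cite{kolchin}.

\begin{lem}\label{lem:exc}
Assume that $\Gamma$ is exceptional. Then there are an integer $1\le r\le N$, a vector $\ba\in\Z^s$ with $|\ba|=O(N)$, and a set $\mathcal W\subset\C^*$ with at most $N$ elements, such that:

$(i)$ $\pi_\ba$ is a polynomial, $\alpha_\ba\in\Z$, and $\Gamma$ has equation $ry=\pi_\ba(x)$;

$(ii)$ every common zero $(g,\gamma)\in G\times\C^*$ of $U$ satisfies $\gamma^r/\chi_\ba(g)\in\mathcal W$.
\end{lem}

\begin{proof}
A point $(g,\gamma)\in G\times\C^*$ is a common zero of $U$ if and only if
\begin{equation}\label{eq:zero}
\sum_{k=0}^N\sigma_g(\omega_k)\gamma^ke^{k\eta}=0 .
\end{equation}
As there is such a point, $e^\eta$ is algebraic over $L(\Phi)$, of degree $r\le N$. Differentiate its monic minimal equation and subtract $r\eta'$ times that equation. By minimality, the constant coefficient $\omega$ satisfies $\omega'=r\eta'\omega$. Hence $e^{r\eta}\in L(\Phi)$. The group $G$ acts on this element through a character, say $\chi_\ba$.

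Choose $0\le k_0<r$ such that the $\omega_{k_0+rj}$, $j\ge0$, are not all zero. The powers $e^{k\eta}$ with $0\le k<r$ are linearly independent over $L(\Phi)$. So \eqref{eq:zero} implies $\sum_j\sigma_g(\omega_{k_0+rj})\gamma^{rj}e^{rj\eta}=0$. Applying $\sigma_g^{-1}$, we see that $\gamma^r/\chi_\ba(g)$ is a root of the non-zero polynomial
$$
\sum_j\omega_{k_0+rj}\,e^{rj\eta}X^j .
$$
This proves $(ii)$, with $\mathcal W$ the set of roots of this polynomial in $\C^*$.

To bound $\ba$, substitute an element of $\mathcal W$ for $X$, apply $\sigma_g$, and evaluate at a point of $\mathcal D'$ where some $\omega_{k_0+rj}$ does not vanish. We get an identity
$$
\sum_ju_j(g)\chi_\ba(g)^j=0\qquad(g\in G),
$$
where the $u_j$ are polynomials of degree at most $N$, not all zero at $g={\rm Id}$. Let $\lambda:\C^*\to G$ be a fixed one-parameter subgroup, and write $\chi_\ba(\lambda(\tau))=\tau^{k}$. The $u_j(\lambda(\tau))$ are Laurent polynomials with exponents $O(N)$, not all zero, so the identity forces $k=O(N)$. A character of the connected group $G$ is determined by its restriction to a maximal torus. Letting $\lambda$ run through a basis of the one-parameter subgroups of this torus, we obtain $|\ba|=O(N)$.

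Finally $u=e^{r\eta-\pi_\ba}x^{-\alpha_\ba}=e^{r\eta}/\prod_i\psi_i^{a_i}$ is invariant under $G$, so $u\in L$. On the compact Riemann surface with function field $L$ we have
$$
{\rm d}(r\eta-\pi_\ba)=\frac{{\rm d}u}{u}+\alpha_\ba\frac{{\rm d}x}{x}.
$$
The right-hand side has at most simple poles, while the differential of a non-constant function has a multiple pole. Hence $r\eta-\pi_\ba$ is constant. It follows that $L=\C(x)$ and $\alpha_\ba\in\Z$. Since $\Gamma$ contains the origin and $\pi_\ba$ has no constant term, $\pi_\ba$ is a polynomial and $r\eta=\pi_\ba$.
\end{proof}

\subsubsection{The exceptional curves}\label{sssec:exc}

Let $\Gamma$ be exceptional. We keep the notation of Lemma~\ref{lem:exc}, and we put
$$
\tau=ry-\pi_\ba(x)=rt,\qquad \tau_1=r\beta-\pi_\ba(1),\qquad w=\gamma^r/\chi_\ba(g).
$$
We first check that $\tau_1\ne0$. Otherwise, apply a fixed $\Q$-linear map $\C\to\Qbar$ which is the identity on $\Qbar$. This gives $r\beta=\sum a_i\varrho_i$ with fixed algebraic numbers $\varrho_i$. Hence $h(\beta)=O(\ln N)$, which is excluded if $c_1$ is large enough.

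The function $w$ has degree $O(N)$ on $G\times\C$. By (K), there is $\nu\le N^{O(1)}$ such that the germs
\begin{equation}\label{eq:adm}
\Delta\,\gamma^\nu\prod_{w_0\in\mathcal W}(w-w_0)^\nu\qquad\text{and}\qquad \tau^\ell\gamma^\nu
\end{equation}
are admissible. By Lemma~\ref{lem:exc} there are $N^{O(1)}$ exceptional curves. We fix an integer constant $c$ such that both $\nu$ and the number of these curves are at most $N^c$, and we put $K=N^{2c+2}$ and $n'=\lceil\ell/K\rceil$.

The functions $\tau^ie^{k\tau}$ with $i<n'$ and $k<K$ form a basis of solutions of a differential equation of order $Kn'\ge\ell$ with constant coefficients. So they span $\C[[\tau]]/(\tau^\ell)$. Hence there is a polynomial $R_1(\tau,X)$, of degree less than $n'$ in $\tau$ and less than $K$ in $X$, such that $R_1(\tau,e^\tau)\equiv(\tau-\tau_1)^{-1}$ modulo $\tau^\ell$. The polynomial $R=1-(\tau-\tau_1)R_1$ satisfies
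\begin{equation}\label{eq:R}
R(\tau,e^\tau)\equiv0\bmod\tau^\ell,\qquad R(\tau_1,X)=1 .
\end{equation}

We have $e^{-\pi_\ba}=x^{\alpha_\ba}\prod_i\psi_i^{-a_i}$, where $\alpha_\ba$ is an integer and is $O(N)$. Thus $e^{-\pi_\ba}=\Psi(x,\Phi)/\Psi_0(x)$ for some polynomials $\Psi(x,Z)$ and $\Psi_0(x)\neq0$ of total degree $O(N)$. The substitution $Z=g\Phi(x)$, $Y=\gamma e^y$ turns $W=\Psi(x,Z)Y^r/\Psi_0(x)$ into $we^\tau$. We let $\Pi_\Gamma$ be the form obtained by homogenizing, with $X_0$, the polynomial
$$
\prod_{w_0\in\mathcal W}\Big(\Psi_0(x)^K\,R\big(\tau,W/w_0\big)\Big)^\nu .
$$
It has weight $N^{O(1)}$ and degree $O(\nu N(n'+KN))=O(N^{c+2}(n/K+K))$. By the second part of \eqref{eq:R}, $v_\beta(\Pi_\Gamma)$ is the order at $x=1$ of $\Psi_0^{K\nu\,\#\mathcal W}$, so it is $O(N^{c+2}K)$. Summing over all exceptional curves, we find
\begin{equation}\label{eq:sum}
\sum_\Gamma\big(\deg\Pi_\Gamma+v_\beta(\Pi_\Gamma)\big)=O(n+K^2)=O(n).
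\end{equation}

By the first part of \eqref{eq:R}, $R(\tau,e^\tau w/w_0)$ lies in the ideal of $\cO^{\rm an}_b[w]$ generated by $w-w_0$ and $\tau^\ell$. Hence $\widetilde{\Pi_\Gamma}$ is a combination of $\prod(w-w_0)^\nu$ and $\tau^\ell$, whose coefficients have degree at most $K\nu N$ in $w$. In view of \eqref{eq:adm}, $\Delta\gamma^\nu\widetilde{\Pi_\Gamma}$ is admissible. So there is $\nu'\le N^{O(1)}$ such that
\begin{equation}\label{eq:exceptional}
\Delta\,(X_0Y)^{\nu'}\,\Pi_\Gamma\in J_b .
\end{equation}

\subsubsection{Conclusion}

Let $\nu''\le N^{O(1)}$ be an upper bound for the exponents in \eqref{eq:ordinary} and \eqref{eq:exceptional}, and put
$$
\Pi=\Delta\,(X_0Y)^{\nu''}\,\Pi_0\prod_{\Gamma\text{ exceptional}}\Pi_\Gamma .
$$
We have $v_\beta(\Delta)\le\deg\Delta\le n$. By \eqref{eq:Pi0} and \eqref{eq:sum}, the form $\Pi$ has degree $O(n)$ and weight $N^{O(1)}$, and $v_\beta(\Pi)=O(n)$.

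By \eqref{eq:Pi0}, \eqref{eq:ordinary} and \eqref{eq:exceptional}, the Zariski closed set $\{b\in\C^2:\Pi\notin J_b\}$ contains no curve through the origin. Hence $\Pi\in J_b$ for all $b\ne0$ close enough to $0$. Lemma~\ref{lem:sep}, with $k=2$ and $v=v_\beta$, provides a form $P\in J_0$ of degree $O(n)$ and weight $N^{O(1)}$ such that $v_\beta(P)=O(n)$. Together with \eqref{eq:J0} this gives \eqref{eq:goal}, and Proposition~\ref{prop:interp} is proved. \qed

\section{Proof of Theorem~\ref{theo:1}}\label{sec:3}

\subsection{First reductions}

We reverse the polynomial of the theorem and rescale the variable in each $E$-function. This gives $E$-functions $f_0,\ldots,f_d$ such that $\Omega(Y)=\sum_jf_j(1)Y^j$ is not zero and $\Omega(e^{-\theta})=0$. They are strict in case $(ii)$.

Every $E$-function is annihilated by a monic differential operator with coefficients in $\Qbar[z,1/z]$. This is a theorem of Andr\'e \cite{andre} for strict $E$-functions; for Siegel's definition see \cite{andre2,lepetit}. We take the direct sum of the companion systems of such operators for $f_0,\ldots,f_d$. We add a block of size $1$, with the zero function as its solution, to make the trace vanish, and we reorder the coordinates so that $F_{j+1}=f_j$ for $0\le j\le d$. We are then in the setting of \S\ref{ssec:statement}, whose notation we keep.

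For $k\ge1$, let $\Theta(k)\ge k$ be such that the numbers $F_i^{(j)}(0)$ with $j\le k$ have a common denominator at most $e^{\Theta(k)}$, and conjugates of modulus at most $e^{\Theta(k)}$. We can choose $\Theta$ non-decreasing, with
\begin{equation}\label{eq:Theta}
\Theta(k)=o(k\ln k)\quad\text{in case }(i),\qquad\Theta(k)=O(k)\quad\text{in case }(ii).
\end{equation}

\subsection{Application of the interpolation estimate}

\begin{prop}\label{prop:main}
There exists $c_2\ge1$, and for each $D\ge1$ there exists $C>0$, with the following property. Let $S,n,\beta$ be as in Proposition~\ref{prop:interp}, with $\beta$ of degree at most $D$, and let $T=Sn$. If $|\theta-\beta|\le T^{-T}$, then
\begin{equation}\label{eq:main}
\ln T\le C\Big(S^{c_2}\,\frac{\Theta(T)}{T}+\frac{\ln T+h(\beta)}{S}\Big).
\end{equation}
\end{prop}

In the proof, implied constants may depend on $\theta$ and $D$, except for those in exponents of $S$, which depend only on $c_1$ and $m$.

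\subsubsection{Construction of an approximant of small height}

Let $P^*$ be the form given by Proposition~\ref{prop:interp}. Multiplying it by a power of $X_0$, we may assume that its weight is $N=S^{c_1}\le n$. Let $V$ be the $\K$-vector space of all tuples $(P,H_0,\ldots,H_\mu)$ of forms with coefficients in $\K$ such that $P$ has weight $N$ and degree at most $2n$, the $H_k$ have degree less than $T$, and
$$
R:=P-H_0\Lambda-\sum_{k=1}^\mu H_kI_k
$$
is homogeneous of weight $N$ and lies in $\fm^T\widehat\cR$. The weight of each $H_k$ is fixed accordingly. Note that $V$ does not depend on $\beta$.

For any $p\in\C[x,y]$ of degree at most $n$, the form $pP^*\in\cI_T$ is the first component of an element of $V\otimes\C$. If $p\ne0$, then $v_\beta(pP^*)\le2n$. Consider the linear map that sends a tuple to the Taylor expansion of $P_\beta$ at $(1,\beta)$ up to order $2n$. It has therefore rank at least $n^2/2$ on $V\otimes\C$. Consequently:
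\begin{equation}\label{eq:rank}
\text{in any basis of $V$, at least $n^2/2$ vectors satisfy $v_\beta(P)\le2n$.}
\end{equation}

We expand $P$, the $H_k$ and $R$ in terms of the products of the monomials in $\X$ with
$$
\epsilon_{i,j}=\frac{x^iy^j}{\lfloor i/q\rfloor!\;j!}.
$$
Let $\bu$ be the vector of coefficients of $(P,H_0,\ldots,H_\mu)$. It has at most $S^{O(1)}n^2$ coordinates. We have
$$
\epsilon_{i,j}\,\frac{x^{qk}}{k!}\,\frac{y^l}{l!}=\binom{\lfloor i/q\rfloor+k}{k}\binom{j+l}{l}\epsilon_{i+qk,\,j+l},
\qquad
x^a\epsilon_{i,j}=\frac{\lfloor(i+a)/q\rfloor!}{\lfloor i/q\rfloor!}\,\epsilon_{i+a,\,j}.
$$
It follows that, for $k\ge1$:
\begin{itemize}
\item[($*$)] The coefficients of $R$ with $i+j\le k$ are linear forms in $\bu$. The coefficients of these linear forms lie in $\K$, they have a common denominator at most $e^{\Theta(k)}$, and their conjugates have modulus at most $e^{\Theta(k)+O(k)}$.
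\end{itemize}
So $V$ is defined by at most $S^{O(1)}n^2$ equations, whose matrix has logarithmic height $O(\Theta(T))$.

We now use Siegel's lemma in the version of Bombieri and Vaaler \cite{BV}; see also \cite[\S2.9]{BG}. It states that the solution space of $r$ homogeneous linear equations in $r'$ unknowns over $\K$, with a matrix of logarithmic height at most $h_0$, has a basis whose projective logarithmic heights add up to at most $r(h_0+\ln r')+O(r')$. In our case this sum is $O(S^{O(1)}n^2\Theta(T))$. Heights are non-negative, so \eqref{eq:rank} provides a vector $\bu\in V$ such that
\begin{equation}\label{eq:hu}
v_\beta(P)\le2n,\qquad h(\bu)=O\big(S^{c_2}\Theta(T)\big),
\end{equation}
where $c_2$ depends only on $c_1$ and $m$. We normalize $\bu$ so that one of its coordinates is $1$. The largest modulus $\|\bu\|$ of its coordinates then satisfies $\ln\|\bu\|=O(h(\bu))$.

\subsubsection{Lower and upper bounds}

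Choose $i,j$ with $i+j=v_\beta(P)\le2n$ such that
$$
\zeta:=\frac{\partial^{i+j}P_\beta}{\partial x^i\partial y^j}(1,\beta)\ne0 .
$$
All derivatives of smaller order vanish at $(1,\beta)$, so $\zeta$ is the value of $D_x^iD_y^jP$ at the point $(x,y,X_0,Z,Y)=(1,\beta,1,{\rm Id},1)$. Thus $\zeta$ is linear in $\bu$, and is a polynomial in $\beta$ of degree at most $2n$. The denominators of the $\epsilon_{i',j'}$ occurring in $P$ divide $(2n)!$, and $N\le n$. Hence the coefficients of this expression, which lie in $\K$, have a common denominator and conjugates bounded by $e^{O(n\ln n)}$. We get $h(\zeta)\le h(\bu)+2n\,h(\beta)+O(n\ln n)$. Since $\zeta\in\K(\beta)$, Liouville's inequality gives
\begin{equation}\label{eq:lower}
\ln|\zeta|\ge-O\big(h(\bu)+n\,h(\beta)+n\ln n\big).
\end{equation}

On the other hand $(I_k)_\beta=0$ for every $k$, so that \eqref{eq:Lambda} yields
$$
P_\beta=\Omega(e^{-\beta})\,(H_0)_\beta+R_\beta .
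$$
We bound this function on the polydisc $|x-1|\le1/2$, $|y-\beta|\le1/2$. There $x$, $y$, $\Phi(x)$ and $e^{y-\beta}$ are bounded, so $|(H_0)_\beta|\le\|\bu\|e^{O(T)}$. Moreover $\Omega(e^{-\beta})=O(T^{-T})$, because $\Omega(e^{-\theta})=0$ and $|\theta-\beta|\le T^{-T}$.

The series $R$ involves only the $\epsilon_{i,j}$ with $k:=i+j\ge T$, and on the polydisc we have $|\epsilon_{i,j}|\le k^{-k/q}e^{O(k)}$. Using ($*$) and $\Theta(k)=o(k\ln k)$, we obtain
$$
|R_\beta|\le\|\bu\|e^{O(T)}\sum_{k\ge T}k^{-k/q}e^{\Theta(k)+O(k)}\le\|\bu\|e^{O(T)}\,T^{-T/(2q)} .
$$
Cauchy's inequalities now give
\begin{equation}\label{eq:upper}
\ln|\zeta|\le-\frac{T\ln T}{2q}+O\big(h(\bu)+T+n\ln n\big).
\end{equation}
Comparing \eqref{eq:lower} with \eqref{eq:upper}, and using \eqref{eq:hu}, we find
$$
T\ln T=O\big(S^{c_2}\Theta(T)+n\ln T+n\,h(\beta)\big).
$$
Dividing by $T=Sn$ proves Proposition~\ref{prop:main}. \qed

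\subsection{Choice of the parameters}\label{ssec:param}

Let $\beta$ have degree at most $D$, and write $h=h(\beta)$. By Northcott's theorem we may assume that $h$ is large. With each of the two choices below, the assumptions of Proposition~\ref{prop:interp} then hold. If \eqref{eq:main} fails, Proposition~\ref{prop:main} shows that $|\theta-\beta|>\exp(-T\ln T)$.

To prove $(i)$, fix an integer $S\ge c_1$ such that $S\ge2C(1+2/\eps)$, and take $n=\lceil e^{\eps h/2}\rceil$. Then $h\le(2/\eps)\ln T$. By \eqref{eq:Theta}, the right-hand side of \eqref{eq:main} is at most $(1/2+o(1))\ln T$ as $h\to\infty$. So \eqref{eq:main} fails for $h$ large, and we have $T\ln T\le e^{\eps h}=H(\beta)^\eps$.

To prove $(ii)$, take
$$
\delta=\frac1{2c_2+3},\qquad S=\lfloor h^{2\delta}\rfloor,\qquad n=\big\lceil\exp(h^{1-\delta}/2)\big\rceil .
$$
Then $\ln T\sim h^{1-\delta}/2$, whereas $S^{c_2}\le h^{1-3\delta}$. Since $\Theta(T)=O(T)$, the right-hand side of \eqref{eq:main} is $O(h^{1-2\delta})$. So \eqref{eq:main} fails for $h$ large, and we have $T\ln T\le\exp(h^{1-\delta})$. This completes the proof of Theorem~\ref{theo:1}. \qed

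\begin{Remark*}
Inequality \eqref{eq:main} can fail only if $\ln T$ exceeds both $CS^{c_2}$ and $Ch/S$. This prevents us from taking $\ln T$ below a positive power of $h$. To show in this way that $\theta$ is not a Liouville number, one would need $T\ln T=O(h)$. The term $S^{c_2}$ comes from the ratio between the number of equations defining $V$ and the rank in \eqref{eq:rank}.
\end{Remark*}

\bigskip

\noindent Keywords: $E$-functions, Transcendence measure, Interpolation estimate, Multiplier ideals

\bigskip

\noindent MSC 2020: 11J82 (Primary), 11J91, 14F18, 34M15 (Secondary)

\end{document}
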